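# Every isotropic transport noise suppresses blow-up in reaction–diffusion systems, with sharp exponential bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reaction–diffusion systems on the torus with isotropic transport noise of intensity ν. For spatially homogeneous systems with bounded mass, we prove global existence with probability at least $1-e^{-cν}$. This holds for every noise spectrum, with constants independent of the spectrum, and needs no entropy structure. For $x$-dependent systems the lifetime exceeds $e^{cν}$ with the same probability. Mass-conserving examples show that both exponential orders are optimal. One of them blows up almost surely. Thus the constant-mass question raised by Agresti has a positive answer for homogeneous systems and a negative answer in general.

## 1. Introduction

### 1.1 Setting

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, consider

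$$dv_i=[κ_iΔv_i+\operatorname{div}F_i(t,x,v)+f_i(t,x,v)]\,dt+\sqrt ν\sum_jσ_j\cdot∇v_i\circ dW^j,\qquad 1\le i\le \ell,\tag{1.1}$$

with $κ_i>0$ and deterministic initial datum $v_0$.

The noise is the real form of the noise in [A]. A *spectrum* is a sequence $θ\in\ell^2(\mathbb Z^d\setminus\{0\})$ of norm one such that $θ_l$ depends only on $|l|$. For each pair $\pm l$, choose an orthonormal basis $(a_{l,α})$ of $l^\perp$. With $c_d=d/(d-1)$, the fields $σ_j$ are

$$2\sqrt{c_d}\,θ_la_{l,α}\cos(2πl\cdot x),\qquad 2\sqrt{c_d}\,θ_la_{l,α}\sin(2πl\cdot x).$$

The $W^j$ are independent Brownian motions, and the filtration satisfies the usual conditions. Let $Π_l$ be the orthogonal projection onto $l^\perp$. By symmetry,

$$c_d\sum_lθ_l^2Π_l=I,\qquad \sum_jσ_j\otimes σ_j=2I.\tag{1.2}$$

As in [A], the Stratonovich term means the Itô term plus $νΔv_i\,dt$.

We use the maximum norm on $\mathbb R^\ell$. Throughout, $f$ and $F$ are Borel. On bounded sets of $y$ they are bounded and Lipschitz in $y$, uniformly in $(t,x)$. We assume $\|v_0\|_q\le N$, where one of the following holds:

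- $q=\infty$, and no growth condition is imposed; or
- $2\le q<\infty$, and for some $h>1$ with $q>d(h-1)/2$,

$$\begin{aligned}|f(\cdot,y)-f(\cdot,y')|&\le C(1+|y|+|y'|)^{h-1}|y-y'|,\\ |F(\cdot,y)-F(\cdot,y')|&\le C(1+|y|+|y'|)^{(h-1)/2}|y-y'|.\end{aligned}\tag{1.3}$$

Let $τ$ be the lifetime of the maximal solution (Section 3), and put $m(t)=\int v(t,x)\,dx$. The system is *homogeneous* if $f$ and $F$ do not depend on $x$. We write $v_{\rm det}$ for the solution without noise and with diffusivities $κ_i+ν$.

The following conditions are assumed only where stated.

- **(P)** $v_0\ge0$. If $y\ge0$ and $y_i=0$, then $f_i(t,x,y)\ge0$ and $F_i(t,x,y)=c_i(t)$.
- **(M)** Condition (P) holds, and $\sum α_if_i\le a_0+a_1\sum α_iy_i$ for $y\ge0$, where all $α_i>0$.
- **(E)** Condition (P) holds, $F=0$, and $\sum f_i(t,x,y)(\log y_i+μ_i)\le0$ for $y>0$, with constants $μ_i$.
- **(O)** The system is homogeneous and $f$ takes values in a subspace $V\subseteq\mathbb R^\ell$. For some $ε_0,M>0$, all solutions of $y'=f(t,y)$ with $y(0)\in m(0)+V$ and $|y(0)-m(0)|\le ε_0$ satisfy $|y|\le M$ on $[0,\infty)$.

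We say that *the mass is bounded* if (M) holds with $a_1<0$ or with $a_0=a_1=0$.

### 1.2 Previous results

Following the scaling-limit method of [FGL], Agresti [A, Theorem 3.5] proved the following under (1.3) and (M). Given $N,T,ε,r$, there exist $ν$ and a finitely supported $θ$ such that, with probability greater than $1-ε$,

$$τ\ge T\quad\text{and}\quad\|v-v_{\rm det}\|_{L^r(0,T;L^q)}\le ε.$$

He obtained $T=\infty$ when $a_0=0>a_1$ [A, Theorem 3.6]. He expected the same for $a_0=a_1=0$ [A, Remark 3.10].

The strongest later result I know is due to Agresti, Kniely and Tang [AKT]. They treat complex balanced mass-action networks without boundary equilibria. For suitably chosen $(ν,θ)$, they obtain $\mathbb P(τ=\infty)>1-ε$ and decay of $\|v-m\|_2$ at any prescribed exponential rate.

In both papers the spectrum is selected through a scaling limit, and it depends on the system, on $N$ and on $ε$. For *linear* equations, enhanced dissipation with a fixed spectrum is known [GY, LTZ].

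### 1.3 New results

An event holds *with overwhelming probability* (w.o.p.) if there are $c,ν_0>0$ such that its probability is at least $1-e^{-cν}$ for all $ν\ge ν_0$, **all spectra** $θ$, and all admissible $v_0$.

Except in Theorem 2 and its proof, constants may depend on $d,\ell,q,N,\min κ_i$, the constants in the hypotheses, and the parameters fixed in the statement. They never depend on $ν$, $θ$ or $v_0$. Put

$$γ=\frac1{20(d+4)},\qquad γ'=\frac{γ}{40d}.$$

**Theorem 1.** *Fix $ε,t_0>0$ and $1\le r<\infty$.*

**(i) Finite time.** *Fix $T,M$. Suppose that the solution of $y'=\int f(t,x,y)\,dx$, $y(0)=m(0)$, satisfies $|y|\le M$ on $[0,T]$. Under (M) such an $M$ always exists. Then w.o.p.*

$$τ>T,\qquad \sup_{t_0\le t\le T}\|v(t)-y(t)\|_\infty\le ε,\qquad \|v-v_{\rm det}\|_{L^r(0,T;L^q)}\le ε .$$

**(ii) Global existence.** *Let the system be homogeneous. Suppose that the mass is bounded, or that (E) or (O) holds. Then w.o.p. $τ=\infty$, and there is a random solution of $y'=f(t,y)$ with $|y(0)-m(0)|\le ε$ and*

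$$\|v(t)-y(t)\|_\infty\le 2e^{-γ'νt}\qquad\text{for all }t\ge t_0 .$$

**(iii) Inhomogeneous systems.** *If the mass is bounded or (E) holds, then w.o.p. $τ>e^{cν}$. If (M) holds with $a_0=0>a_1$, then w.o.p. $τ=\infty$ and, for $q<\infty$, $\|v-v_{\rm det}\|_{L^r(0,\infty;L^q)}\le ε$.*

**Theorem 2 (sharpness).** *For each $d\ge2$ there are two systems with $\ell=4$, $F=0$ and smooth initial data, which satisfy (1.3), (P) and $\sum_if_i\equiv0$, and have the following property. For every finitely supported $θ$ there is $C$ such that, for all $ν>0$:*

1. *the first system, which is homogeneous, satisfies $\mathbb P(τ<\infty)\ge e^{-C(1+ν)}$;*
2. *the second system, which depends on $x$ and is periodic in $t$, satisfies $\mathbb Eτ\le e^{C(1+ν)}$. In particular, it blows up almost surely.*

For large $ν$, these two systems therefore satisfy, respectively,

$$e^{-Cν}\le\mathbb P(τ<\infty)\le e^{-cν}\qquad\text{and}\qquad e^{cν}\le\mathbb Eτ\le e^{Cν}.$$

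Theorem 1 contains both main theorems of [A] and the global existence result of [AKT]. The improvements are these.

- **Every spectrum works**, with one threshold $ν_0$. This includes noise supported on $|l|=1$ and rough Kraichnan noise.
- **Global existence needs no entropy or equilibrium structure.** It covers all mass-conserving reaction networks. It covers all complex balanced networks, which satisfy (E), whether or not they have boundary equilibria. It also covers oscillatory and chaotic kinetics.
- **The conclusions are quantitative and uniform in space.** The failure probability has the optimal exponential order, and the solution converges in $L^\infty$ to an exact ODE trajectory.
- **Polynomial growth is unnecessary** for bounded data.

Theorem 2(2) shows that the expectation in [A, Remark 3.10] fails under the general assumptions of [A], which allow dependence on $(t,x)$.

The examples are time-dependent and are not of mass-action type. I do not match the constants $c$ and $C$, and I do not treat the critical exponent $q=d(h-1)/2$.

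**Method.** Pathwise $L^\infty$ estimates, independent of the noise, let us compare (1.1) with the linear equation on short time intervals. Such comparisons are used for deterministic flows in [IXZ]. The linear decay estimate follows the Fourier approach of [LTZ]. For Theorem 2 we build a stable version of the Pierre–Schmitt blow-up mechanism [PS] and prove a small-ball estimate for stochastic flows.

## 2. Pathwise estimates

Consider the scalar equation

$$du=[(κ+ν)Δu+g+\operatorname{div}G]\,dt+\sqrt ν\sum_jσ_j\cdot∇u\,dW^j .\tag{2.1}$$

By (1.2) it is coercive with constant $κ$. The variational theory [LR, Theorem 4.2.4] gives unique solutions in $C_tL^2\cap L^2_tH^1$ for square-integrable data and forcing. It also applies to (1.1) when $f$ and $F$ are globally Lipschitz.

Let $ψ\in C^2$ with $ψ''$ bounded. Itô's formula [Kr, Section 3] gives

$$\frac d{dt}\intψ(u)+κ\intψ''(u)|∇u|^2=\intψ'(u)g-\intψ''(u)\,G\cdot∇u .\tag{2.2}$$

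Indeed, the martingale vanishes because $\operatorname{div}σ_j=0$, and the Itô correction cancels $νΔ$ by (1.2).

By approximation from a countable family, (2.2) holds outside one null set for all such $ψ$, and also for all $ψ(y)=(\pm y-k)_+^2$. The estimates in this section are therefore pathwise. They depend on $κ$ only through a lower bound.

A solution with $g=G=0$ is called *free*. Its mean is constant. By (2.2), its essential supremum is nonincreasing and its essential infimum is nondecreasing.

**Lemma 2.1.** *Let each component of $u$ solve an equation of the form (2.1). Suppose that $|g|\le b(t)(B+|u|)$ and $|G|^2\le b(t)(B+|u|)^2$, where $B>0$. For $2\le p<\infty$,*

$$\|u(t)\|_p\le C_p\,(B+\|u(s)\|_p)\exp\Big(C_p\int_s^tb\Big).$$

*Proof.* By scaling, take $B=1$. Define $ψ$ by $ψ(0)=ψ'(0)=0$ and $ψ''(y)=\min(|y|,n)^{p-2}$. Both $|ψ'|$ and $ψ''$ are nondecreasing in $|y|$, and $|yψ'|+y^2ψ''\le C_pψ$.

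Apply Young's inequality in (2.2), and bound each factor using the largest component of $u$. This gives

$$\frac d{dt}\sum_i\intψ(u_i)\le C_pb\Big(1+\sum_i\intψ(u_i)\Big).$$

Apply Gronwall's lemma and let $n\to\infty$. ∎

**Lemma 2.2.** *Let $u$ solve (2.1) on $I=[t-s,t]$, where $0<s\le1$. Put $B=s\|g\|_\infty+s^{1/2}\|G\|_\infty$, with norms over $I\times\mathbb T^d$. For $k\ge0$ and $2\le p<\infty$,*

$$\|u(t)\|_\infty\le k+Cs^{-d/4}\sup_I\|(|u|-k)_+\|_2+B,\tag{2.3}$$

$$\|u(t)\|_\infty\le Cs^{-d/(2p)}\sup_I\|u\|_p+B.\tag{2.4}$$

*Proof.* We use De Giorgi's iteration. For $K>B$, put

$$u_n=\big(u-k-K(1-2^{-n})\big)_+,\qquad I_n=[t-\tfrac s2(1+2^{-n}),t],\qquad A_n=\int_{I_n}\|u_n\|_2^2 .$$

On $\{u_{n+1}>0\}$ we have $u_n>2^{-n-1}K$. Hence (2.2) gives

$$\frac d{dt}\|u_{n+1}\|_2^2+κ\|∇u_{n+1}\|_2^2\le2\|g\|_\infty\|u_{n+1}\|_1+κ^{-1}\|G\|_\infty^2|\{u_{n+1}>0\}|\le \frac{C4^n}s\|u_n\|_2^2 .$$

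Average over starting times in $I_n\setminus I_{n+1}$ to obtain

$$\sup_{I_{n+1}}\|u_{n+1}\|_2^2+\int_{I_{n+1}}\|u_{n+1}\|_{H^1}^2\le C4^nA_n/s .$$

The inequality $\|w\|_{2+4/d}^{2+4/d}\le C\|w\|_{H^1}^2\|w\|_2^{4/d}$, followed by Hölder's and Chebyshev's inequalities, yields

$$A_{n+1}\le C\,\frac{4^nA_n}{s}\Big(\frac{4^{n}A_n}{K^2}\Big)^{2/(d+2)} .$$

Thus $Z_n=A_nK^{-2}s^{-1-d/2}$ satisfies $Z_{n+1}\le C16^nZ_n^{1+2/(d+2)}$. It tends to zero if $Z_0$ is below a fixed constant. This is the case when $K\ge Cs^{-d/4}\sup_I\|(u-k)_+\|_2$.

By $L^2$ continuity, $u(t)\le k+K$. The same argument for $-u$ proves (2.3).

For (2.4), take $k=s^{-d/(2p)}\sup_I\|u\|_p$ and use $\|(|u|-k)_+\|_2^2\le k^{2-p}\|u\|_p^p$. ∎

**Lemma 2.3.** *Let $u$ solve (2.1) on $[s,t]$, where $t-s\le1$. Let $w$ be the free solution with $w(s)=u(s)$. For $0<β<1/2$,*

$$\|u(t)-w(t)\|_\infty\le C_β(t-s)^β(\|g\|_\infty+\|G\|_\infty).$$

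*Proof.* Put $δ=t-s$ and $B=δ\|g\|_\infty+δ^{1/2}\|G\|_\infty$. Lemma 2.1 with $b=1/δ$ gives $\|u-w\|_p\le C_pB$ on $[s,t]$. Apply (2.4) with $p=d/(1-2β)$. ∎

## 3. Local theory

A solution on $[0,τ)$ is an adapted process satisfying the Itô equation in $H^{-1}$ such that, almost surely, for every $T<τ$,

$$v\in C([0,T];L^2)\cap L^2(0,T;H^1),\qquad \sup_{0<t\le T}t^{d/(2q)}\|v(t)\|_\infty<\infty .$$

Put $ω=d(h-1)/(2q)<1$, with $ω=0$ when $q=\infty$.

For two solutions, (2.2) gives $\frac d{dt}\|v-v'\|_2^2\le Kt^{-ω}\|v-v'\|_2^2$ on each such interval, with a finite random $K$. Hence solutions are unique.

*Truncation at level $R$* means replacing each argument $y_i$ of $f$ and $F$ by its nearest point in $[-R,R]$.

**Proposition 3.1.** *There are deterministic $t_*\in(0,1]$ and $Λ$, independent of $ν$ and $θ$, such that a solution exists on $[0,t_*]$ and satisfies*

$$\|v(t)\|_q\le Λ,\qquad \|v(t)\|_\infty\le Λt^{-d/(2q)} .\tag{3.1}$$

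*Proof.* If $q=\infty$, truncate at level $N+1$ and apply Lemma 2.3.

Let $q<\infty$ and put $R(t)=Λt^{-d/(2q)}$, with $Λ\ge1$. Let $v^n$ solve the system truncated at level $\min(n,R(t))$. Lemma 2.1 applies with $B=1$ and $b(t)=CΛ^{h-1}t^{-ω}$.

If $η:=Λ^{h-1}t_*^{1-ω}\le1$, that lemma gives $\|v^n\|_q\le C(1+N)$ on $[0,t_*]$, with $C$ independent of $Λ$. Then (2.4), with $s=t/2$, gives

$$\|v^n(t)\|_\infty\le C(1+N)t^{-d/(2q)}+CtR(t)^h+Ct^{1/2}R(t)^{(h+1)/2}\le CR(t)\Big(\frac{1+N}Λ+\sqrt η\Big).$$

Choose $Λ$ large and then $t_*$ small. Every $v^n$ then satisfies (3.1).

Define $s_n$ by $R(s_n)=n$, so that $s_n\to0$. For $n'>n$ the two truncations agree after time $s_n$. By (2.2), $D=v^n-v^{n'}$ satisfies

$$\frac d{dt}\|D\|_2^2+c\|∇D\|_2^2\le Cb(t)\big(\|D\|_2^2+\mathbf 1_{t<s_n}\big).$$

Since $b$ is integrable, $(v^n)$ is Cauchy in $C_tL^2\cap L^2_tH^1$, uniformly over the probability space. The truncation is inactive for $t\ge s_n$. By dominated convergence, the reaction terms converge in $L^1_tL^2$ and the fluxes in $L^2_tL^2$. So the limit solves (1.1). ∎

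**The maximal solution.** Fix $0<t_1\le t_*/2$ and $R\ge Λt_1^{-d/(2q)}$. Let $u^R$ be the global solution of the system truncated at level $R$, with $u^R(t_1)=v(t_1)$. Put

$$τ_R=\inf\{t\ge t_1:\|u^R(t)\|_\infty>R\}\ge2t_1 .$$

The $L^\infty$ norm is lower semicontinuous on $L^2$. Thus $τ_R$ is a stopping time, and $\|u^R\|_\infty\le R$ up to and including time $τ_R$. By uniqueness, $u^{R+1}=u^R$ until that time.

If $τ_R<\infty$, then $τ_{R+1}>τ_R$. To see this, apply (2.3) to $u^{R+1}$ with $k=R$ and with $s\le t_1$ so small that $B\le1/2$. The middle term of (2.3) tends to zero as $t\downarrow τ_R$.

The processes $u^R$ therefore define a solution up to $τ=\lim_Rτ_R$. It is unbounded near $τ$ when $τ<\infty$, so it is maximal.

**Remark 3.2.** In the setting of [A], this is the solution considered there. That paper uses $L^p(t^{p(1-s/2)-1}dt;H^{2-s,q})$, with $1<s<2$ and $q>d/(d-s)$. Interpolation in (3.1) and Sobolev embedding give, near $t=0$,

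$$\|f(v)\|_{H^{-s,q}}+\|\operatorname{div}F(v)\|_{H^{-s,q}}\le C\big(1+t^{-(ω-s/2)}+t^{-(ω+1-s)/2}\big).$$

Both $ω-s/2$ and $(ω+1-s)/2$ are less than $1-s/2$. Linear stochastic maximal regularity and uniqueness [AV] thus show that our solution is a local solution in the sense of [A]. The maximal solution of [A] is locally bounded at positive times [A, Theorem 3.3], so the two lifetimes agree.

## 4. Linear decay, uniformly in the spectrum

Lattice inequalities of the following kind appear in [LTZ], and in weighted form in [R, LT]. We give a short proof with an absolute constant.

**Lemma 4.1.** *For every spectrum and every real $a\in\ell^2(\mathbb Z^d)$ vanishing at the origin,*

$$\|a\|_{\ell^2}^2\le324\,\mathcal D(a),\qquad \mathcal D(a):=\sum_{k,l}θ_l^2|Π_lk|^2(a_{k+l}-a_k)^2 .$$

*Proof.* Let $J_l(k)$ be the point of $[-3|Π_lk|,3|Π_lk|]$ nearest to $k\cdot l/|l|^2+\frac12$. Since $Π_lk$ is constant along $k+\mathbb Zl$, we have $J_l(k)-J_l(k-l)\ge0$.

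This difference equals $1$ if $k\neq0$ and $|Π_lk|\ge|k|/2$. Indeed, in that case

$$|k\cdot l|/|l|^2+\tfrac12\le\tfrac32|k|\le3|Π_lk| .$$

For fixed $k\ne0$, let $p$ be the total $θ_l^2$-weight of such $l$. By (1.2), $\frac12\le p+\frac14(1-p)$, so $p\ge\frac13$. Summation by parts on each line $k+\mathbb Zl$, where $J_l$ is bounded, now gives

$$\tfrac13\|a\|_{\ell^2}^2\le\sum_{l,k}θ_l^2\big(J_l(k)-J_l(k-l)\big)a_k^2=\sum_{l,k}θ_l^2J_l(k)(a_k^2-a_{k+l}^2)\le6\,\mathcal D(a)^{1/2}\|a\|_{\ell^2}.\quad∎$$

Write $\operatorname{osc}=\operatorname{ess\,sup}-\operatorname{ess\,inf}$. For vectors, take the maximum over components.

**Proposition 4.2.** *Let $w$ be a free solution with bounded, $\mathcal F_s$-measurable datum $w(s)$. For $0<δ\le1$,*

$$\mathbb E[\operatorname{osc}w(s+δ)\mid\mathcal F_s]\le Cδ^{-d/2}e^{-γνδ}\operatorname{osc}w(s).$$

*Proof.* Take $s=0$ and subtract the mean. Put $Y_k=\mathbb E|\hat w_k|^2$ and $E=\sum_kY_k$. By (2.2), $E$ is nonincreasing and

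$$8π^2κ\int_0^\infty\sum_k|k|^2Y_k\,dt\le E(0).\tag{4.1}$$

Itô's formula for $|\hat w_k|^2$ and (1.2) give

$$Y_k'=-8π^2κ|k|^2Y_k+8π^2c_dν\sum_lθ_l^2|Π_lk|^2(Y_{k+l}-Y_k).$$

Multiply by $2Y_k$ and sum over $k$. The sums converge absolutely by (4.1). Lemma 4.1 yields

$$\frac d{dt}\|Y\|_{\ell^2}^2\le-8π^2c_dν\,\mathcal D(Y)\le-\frac ν5\|Y\|_{\ell^2}^2 .$$

Thus $\|Y(t)\|_{\ell^2}\le e^{-νt/10}E(0)$. Splitting the frequencies at $|k|=K\ge1$ and using (4.1), we get

$$E(t)\le\frac2t\int_{t/2}^tE\le\Big((3K)^{d/2}e^{-νt/20}+\frac1{κtK^2}\Big)E(0).$$

With $K=e^{2γνt}$ this becomes

$$E(t)\le\big(3^{d/2}+(κt)^{-1}\big)e^{-4γνt}E(0).$$

Multiplying the datum by indicators of $\mathcal F_0$-events gives the conditional form of this bound.

Finally, (2.4) gives $\|w(δ)\|_\infty\le Cδ^{-d/4}\|w(δ/2)\|_2$. Conclude by Cauchy–Schwarz and $d/4+1/2\le d/2$. ∎

## 5. Control of the solution by its mean

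Let $T(M)=\inf\{t<τ:|m(t)|>M\}$, with $\inf\emptyset=\infty$. The next theorem uses none of (P), (M), (E), (O).

**Theorem 3.** *Fix $M,t_0>0$.*

**(a)** *For $0<β<1/2$ there are $C,δ_0>0$ with the following property. For all $ν>0$, $T\ge1$ and $0<δ\le δ_0$, with probability at least $1-CTδ^{-d-1}e^{-γνδ}$,*

$$τ>T\wedge T(M),\qquad \|v(t)-m(t)\|_\infty\le Cδ^β\quad\text{for }t_0\le t\le T\wedge T(M).$$

**(b)** *If the system is homogeneous, then w.o.p. every finite $t\in[t_0,T(M)]$ satisfies $t<τ$ and $\|v(t)-m(t)\|_\infty\le e^{-γ'νt}$.*

*Proof.* Set $t_1=\frac12\min(t_0,t_*)$, and take $R\ge M+2$ as in Section 3. Write $u=u^R$ and $X=\operatorname{osc}u$. Let $g,G$ be the truncated nonlinearities evaluated along $u$.

Put $s_j=t_1+jδ$, and let $w_j$ be the free solution with $w_j(s_j)=u(s_j)$. Subtracting the spatial means of $g$ and $G$ changes $u$ only by a spatial constant. Hence, for $δ\le1/2$ and $s_j\le t\le s_{j+2}$, Lemma 2.3 gives

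$$X(t)\le\operatorname{osc}w_j(t)+Cδ^β\sup_{[s_j,t]}(\operatorname{osc}g+\operatorname{osc}G).\tag{5.1}$$

We also use the following observation.

> $(*)$ If $τ_R<\infty$ and $X\le1$ on a right neighbourhood of $τ_R$, then $τ_R>T(M)$.

Otherwise $|m(τ_R)|\le M$. By continuity of the mean, $\|u\|_\infty\le M+2\le R$ slightly beyond $τ_R$. This contradicts the definition of $τ_R$.

*(a)* By Proposition 4.2 and Markov's inequality,

$$\mathbb P\big(s_j\le τ_R,\ \operatorname{osc}w_j(s_{j+1})>δ^β\big)\le Cδ^{-d/2-β}e^{-γνδ}.$$

Discard these events for all $j$ with $s_j\le T$. Their total probability is at most $CTδ^{-d-1}e^{-γνδ}$.

The functions $g,G$ are bounded, and $\operatorname{osc}w_j$ is nonincreasing. On the remaining event, (5.1) therefore gives $X\le Cδ^β$ on $[s_{j+1},s_{j+2}]$ whenever $s_j\le τ_R\wedge T$.

Choose $δ_0\le t_1$ with $Cδ_0^β\le1$. These intervals cover $[2t_1,τ_R\wedge T]$ and a right neighbourhood of its right endpoint. By $(*)$,

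$$τ_R>T\wedge T(M).\tag{5.2}$$

Since $\|v-m\|_\infty\le X$ until time $τ_R$, this proves (a).

*(b)* Homogeneity gives $\operatorname{osc}g+\operatorname{osc}G\le CX$. Take $β=1/4$. For small $δ$, (5.1) and Proposition 4.2 imply

$$\sup_{[s_j,s_{j+1}]}X\le2X(s_j),\qquad \mathbb EX(s_{j+1})\le C\big(δ^{-d/2}e^{-γνδ}+δ^{1/4}\big)\mathbb EX(s_j).$$

Choose $δ=d\log ν/(γν)$. For large $ν$ we have $δ\le t_1/2$, and the factor multiplying $\mathbb EX(s_j)$ is at most $ν^{-1/5}=e^{-8γ'νδ}$. Hence

$$\mathbb EX(s_j)\le2Re^{-8γ'νjδ}.$$

By Markov's inequality and a geometric sum, outside an event of probability at most $Ce^{-2γ'νt_1}$,

$$X(s_j)\le\tfrac12e^{-4γ'νjδ}\qquad\text{whenever }jδ\ge t_1/2 .$$

If $t\ge2t_1$ and $t\in[s_j,s_{j+1}]$, then $jδ\ge t/4\ge t_1/2$. So $X(t)\le e^{-γ'νt}$ for all $t\ge2t_1$. Now apply $(*)$. ∎

## 6. Proof of Theorem 1

### Bounds on the mean

Assume (P). On $\{v_i<0\}$, comparison with the value at $v^+$ gives, locally in time,

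$$f_i(v)\ge-Kt^{-ω}|v^-|,\qquad |F_i(v)-c_i(t)|^2\le Kt^{-ω}|v^-|^2 .$$

Apply (2.2) to $\|v^-\|_2^2$. Gronwall's lemma shows that $v\ge0$.

Under (M), the quantity $Q=\sum α_im_i$ satisfies $Q'\le a_0+a_1Q$. Bounded mass therefore gives a deterministic bound $|m|\le M$ on $[0,τ)$. The same positivity argument and differential inequality bound the averaged ODE on every finite interval.

Under (E), let $ψ_i(y)=y(\log y+μ_i-1)$. Apply (2.2) to $\sum_i\intψ_i(v_i+η)$ on a compact subinterval of $(0,τ)$, where $v$ is bounded. By (E) at the point $v+η(1,\dots,1)$, its derivative is at most $O(η|\log η|)$.

Let $η\to0$ and use $L^2$ continuity at $t=0$. It follows that $\sum_i\intψ_i(v_i)$ is nonincreasing. Since $y\le C+ψ_i(y)$, we again have $|m|\le M$.

### Comparison with the ODE

Let $\bar f$ be the spatial average of $f$, truncated at level $M+2$. Let $L$ be a Lipschitz constant of $f$ on $\{|y|\le M+2\}$. Let $Φ_{s,t}$ be the flow of $\bar f$, defined for both orders of $s$ and $t$.

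Up to time $T(M+1)$ we can write $m'=\bar f(t,m)+\mathcal E$. We may decrease $t_0$ at will. For $t_0\le t_*$, (3.1) gives

$$\int_0^{t_0\wedge T(M+1)}|\mathcal E|\le Ct_0^{1-ω},\tag{6.1}$$

with $C$ independent of $t_0$. Also, $|\mathcal E|\le L\|v-m\|_\infty$ whenever $\|v-m\|_\infty\le1$. Gronwall's lemma gives

$$|Φ_{s,t}m(s)-m(t)|\le\Big|\int_s^te^{L|t-ξ|}|\mathcal E(ξ)|\,dξ\Big|.\tag{6.2}$$

### Part (i)

Apply Theorem 3(a) with $M+1$ in place of $M$. On its event, (6.1) and (6.2) give

$$|m-y|\le e^{LT}\big(Ct_0^{1-ω}+C(t_0)Tδ^β\big)\qquad\text{on }[0,T\wedge T(M+1)].$$

Choose $t_0$ small and then $δ$ small, both independently of $ν$. The right side is then as small as we wish. This forces $T(M+1)>T$ and proves the first two assertions.

The same proof applies to $v_{\rm det}$. Indeed, Sections 2 and 3 use only a lower bound on the diffusivities, and Proposition 4.2 holds for the heat equation with diffusivity $κ+ν$.

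Thus $v$ and $v_{\rm det}$ are both uniformly close to $y$ on $[t_0,T]$. By (3.1), the interval $[0,t_0]$ contributes at most $Ct_0^{1/r}$ to their distance in $L^r(0,T;L^q)$. This proves the third assertion.

### Part (ii)

Work on the event of Theorem 3(b), with $M+1$ in place of $M$. For $t_0$ small and $ν$ large,

$$\int_0^{T(M+1)}e^{Lξ}|\mathcal E(ξ)|\,dξ\le\min(ε,ε_0,1),$$

where $ε_0$ is needed only under (O).

Under (O), (6.2) shows that $Φ_{s,0}m(s)$ is within $ε_0$ of $m(0)$. It also lies in $m(0)+V$. So $m(s)$ lies on one of the trajectories in (O), and $|m(s)|\le M$.

In all three cases we conclude that $T(M+1)=\infty$. Hence $τ=\infty$.

For $t\le s\le s'$, (6.2) and the Lipschitz bound on the flow give

$$|Φ_{s',t}m(s')-Φ_{s,t}m(s)|\le\int_s^{s'}e^{L(ξ-t)}|\mathcal E|\,dξ .$$

So $y(t)=\lim_{s\to\infty}Φ_{s,t}m(s)$ exists and solves the truncated ODE. Moreover,

$$|y(t)-m(t)|\le\int_t^\infty e^{L(ξ-t)}|\mathcal E|\,dξ\le\min(ε,1).$$

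In particular, the truncation is inactive along $y$. For $t\ge t_0$ and $γ'ν\ge2L$, the last integral is at most $e^{-γ'νt}$. Together with Theorem 3(b), this proves (ii).

### Part (iii)

Here $T(M)=\infty$. For the first claim, apply Theorem 3(a) with $δ=δ_0$ and $T=e^{γνδ_0/2}$.

Suppose now that $a_0=0>a_1$. Then $|m(t)|\le Ce^{a_1t}$. Conditions (P) and (M) force $f(t,x,0)=0$, and after subtracting $c_i(t)$ we also have $F(t,x,0)=0$.

In the notation of Section 5, this gives $|g|+|G|\le C|u|$. For a small fixed $δ$, Lemma 2.3 yields

$$\sup_{[s_j,s_{j+1}]}\|u\|_\infty\le2\|u(s_j)\|_\infty .$$

Put $Z_j=\|u(s_j)\|_\infty\mathbf 1_{s_j\le τ_R}$. For large $ν$, (5.1) and Proposition 4.2 give

$$\mathbb EZ_{j+1}\le Ce^{a_1s_j}+\tfrac12\mathbb EZ_j .$$

Hence $\mathbb EZ_j\le Ce^{-cs_j}$. The event $s_j\le τ_R<s_{j+1}$ requires $Z_j>R/2$, so $\mathbb P(ν\le τ_R<\infty)\le Ce^{-cν}$. Combined with (5.2) for $T=ν$, this shows that $τ_R=\infty$ w.o.p.

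On that event, $v$ is bounded after time $t_1$ and decays exponentially in $L^1$. It therefore decays exponentially in $L^q$ for $q<\infty$. The same holds for $v_{\rm det}$. The last claim follows from (i) with $T$ large. ∎

## 7. A small-ball estimate for stochastic flows

From now on, $θ$ has finite support. Let $Y_{s,t}$ be the flow of $dY=-\sum_jσ_j(Y)\circ dW^j$, lifted to $\mathbb R^d$, with $Y_{t,s}=Y_{s,t}^{-1}$.

We use the following standard facts [Ku, Chapter 4]. The flow consists of smooth volume-preserving diffeomorphisms, is continuous in time in every $C^k$, and has independent stationary increments. The reversed Brownian motion $W_{T-t}-W_T$ generates the flow $Y_{T-s,T-t}$.

Write $|Y|_k=\max_{|α|\le k}\|∂^α(Y-\mathrm{id})\|_\infty$.

**Lemma 7.1.** *For $k\ge1$ and $η>0$ there is $C$ such that, for all $T>0$,*

$$\mathbb P\Big(\sup_{t\le T}|Y_{0,t}|_k\le η\Big)\ge e^{-C(1+T)} .$$

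*Proof.* We repeatedly double the time interval, asking the second half of the flow to nearly undo the first. Put $k'=k+3d$.

*Composition estimates.* If $|Y|_k,|Z|_k\le1$, the chain rule gives

$$|Y\circ Z|_k\le|Y|_k+C_0|Z|_k,\qquad \|φ\circ Z\|_{C^k}\le C_0\|φ\|_{C^k}.\tag{7.1}$$

For sufficiently small $ε$ and every $K\ge1$, we also have

$$|Y|_1,|Z|_1\le ε,\quad|Y|_{k'},|Z|_{k'}\le K\quad\Longrightarrow\quad|Y\circ Z|_{k'}\le3K.\tag{7.2}$$

To prove this, write $Y=\mathrm{id}+u$ and $Z=\mathrm{id}+w$, so that $Y\circ Z-\mathrm{id}=w+u\circ Z$. The difference $∂^α(u\circ Z)-(∂^αu)\circ Z$ is a sum of products of at least two derivatives of $u$ or $w$. Their orders $j_i\ge1$ satisfy $\sum(j_i-1)=|α|-1$.

By interpolation, a derivative of order $j$ is bounded by $Cε(K/ε)^{(j-1)/(k'-1)}$. Each product is therefore at most $CεK$, and (7.2) follows.

Fix such an $ε$ with $(1+2C_0)ε\le\min(η,1)$.

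*The events.* Put $T_n=2^nT_0$, $ε_n=2^{-n}ε$ and $r_n=ε+C_0\sum_{j<n}ε_j$. Let $E_n$ be the event that

- $|Z|_k\le ε_n$ and $|Z|_{k'}\le3^n$ for both $Z=Y_{0,T_n}$ and $Z=Y_{T_n,0}$;
- $|Y_{0,t}|_k\le r_n$ and $|Y_{T_n,t}|_k\le r_n$ for all $t\in[0,T_n]$.

This event is invariant under time reversal. Let $p_n=\mathbb P(E_n)$. By continuity, we can choose $T_0$ so that $p_0\ge1/2$.

*Doubling.* Suppose that $E_n$ holds on both halves of $[0,T_{n+1}]$. Write $Y=Y_{0,T_n}$ and $Y'=Y_{T_n,T_{n+1}}$. Suppose also that

$$\|Y'-Y^{-1}\|_{C^k}\le ε_{n+1}/C_0.\tag{7.3}$$

We have the identities

$$Y'\circ Y-\mathrm{id}=(Y'-Y^{-1})\circ Y,\qquad Y^{-1}\circ Y'^{-1}-\mathrm{id}=(Y^{-1}-Y')\circ Y'^{-1}.$$

Together with (7.1) and (7.2), they give the first condition of $E_{n+1}$. The second follows from (7.1), using $Y_{0,t}=Y_{T_n,t}\circ Y$ on the second half and $Y_{T_{n+1},t}=Y_{T_n,t}\circ Y'^{-1}$ on the first.

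Conditionally on $E_n$ holding on both halves, $Y^{-1}$ and $Y'$ are independent. By reversal symmetry they have the same law, supported in $\{|Z|_{k'}\le3^n\}$.

By the Kolmogorov–Tikhomirov entropy bound [KT], this ball can be partitioned into $N_n$ Borel sets of $C^k$-diameter at most $ε_{n+1}/C_0$, where

$$\log N_n\le C(3^n/ε_{n+1})^{d/(k'-k)}\le C6^{n/3}.$$

By Cauchy–Schwarz, two independent samples from one law fall in the same set with probability at least $1/N_n$. In that case (7.3) holds. Hence $p_{n+1}\ge p_n^2/N_n$.

Since $6^{1/3}<2$,

$$2^{-n}\log p_n\ge\log p_0-C\sum_{j\ge0}2^{-j-1}6^{j/3}\ge-C .$$

Finally, $r_n\le η$. Take the least $n$ with $T_n\ge T$. ∎

## 8. Proof of Theorem 2

We use two reacting species $n_1,n_2$, with $κ_1=1$ and $κ_2=2$, and two marker species $p_1,p_2$ with diffusivity $1$. The markers provide a spatial coordinate that is carried by the noise. This makes the blow-up mechanism stable.

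### 8.1 A singular profile

For $s>0$ and $ξ\in\mathbb R$, put $ρ=s+ξ^2$ and $Ψ=s/ρ$. Define

$$U_1=ρ^{-β}(10+17Ψ),\qquad U_2=ρ^{-β}(10-9Ψ),\qquad P_i=-∂_sU_i-κ_i∂_ξ^2U_i .$$

Then $ρ^{-β}\le U_i\le27ρ^{-β}$.

With $μ=ξ^2/ρ\in[0,1]$, we have $ρΨ_s=μ$ and $ρΨ_{ξξ}=(1-μ)(8μ-2)$. Therefore, uniformly in $(s,ξ)$,

$$-ρ^{β+1}(P_1+P_2)=ρ(8Ψ_s-Ψ_{ξξ})+O(β)=2-2μ+8μ^2+O(β).$$

The quadratic is at least $15/8$. Fix $β>0$ so small that the whole expression is at least $1$. With $S=(P_1-P_2)/2$,

$$P_1\le S-\tfrac12ρ^{-β-1},\qquad P_2\le-S-\tfrac12ρ^{-β-1}.\tag{8.1}$$

By parabolic homogeneity,

$$|∂_ξ^jU_i|\le C_jρ^{-β-j/2},\qquad|∂_ξ^jS|\le C_jρ^{-β-1-j/2}.\tag{8.2}$$

### 8.2 The two systems

Take $λ=0$ for the first system and $λ=1$ for the second. Put $φ(x)=\sin2πx_1$, and let

$$a'=-4π^2a+λ(1-a),\qquad a(0)=(1+4π^2)^{-1}.$$

The function $a$ is positive, and it is constant when $λ=1$.

The reaction term of $p_1$ is $\frac λ2[(1+φ)p_2-(1-φ)p_1]$. The reaction term of $p_2$ is its negative.

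Let $T\ge3$ be chosen below. The *active windows* are $I_j=[jT-1,jT)$. We use only $j=1$ when $λ=0$, and all $j\ge1$ when $λ=1$.

The reaction terms of $n_1$ and $n_2$ are $\mathcal R$ and $-\mathcal R$. Outside the active windows, $\mathcal R=n_2-n_1$. On $I_j$,

$$\mathcal R=S(s,ξ)\,χ(ρ^βn_1)\,χ(ρ^βn_2),\qquad s=jT-t,\qquad ξ=\frac{p_1-p_2}{2πa(t)},$$

where $χ(y)=\min\{1,(2y-1)_+\}$.

The initial data are $n_1=n_2=M_0$ and $p_{1,2}=\frac12(1\pm a(0)φ)$. The constants $T$ and $M_0$ will depend only on $d$.

The reaction terms sum to zero and satisfy (P). Where the product of the cutoffs is nonzero, $ρ^{-1}\le(2n_1)^{1/β}$. Hence (8.2) gives (1.3), uniformly in time, with $h=2+3/(2β)$. The first system is homogeneous, and the second is $T$-periodic.

By uniqueness, $p_1+p_2=1$. So $z=p_1-p_2$ satisfies $|z|\le1$ and has reaction term $λ(φ-z)$.

### 8.3 A quiet period forces blow-up

Fix an active window $I_j$. Let $X_t$ be the flow of $dX=-\sqrt ν\sum_iσ_i(X)\circ dW^i$, started at time $(j-1)T$. Define

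$$Q_j=\Big\{\sup_{(j-1)T\le t\le jT}|X_t|_{d+5}\le η\Big\}.$$

**Claim.** *There are $T,η,M_0$, depending only on $d$, such that $τ\le jT$ almost surely on $Q_j$.*

Work on $Q_j\cap\{τ>jT\}$, and write $\tilde u=u\circ X_t$. A species with diffusivity $κ$ and reaction term $g$ satisfies, weakly,

$$∂_t\tilde u=κ\mathcal L\tilde u+\tilde g,\qquad \mathcal L=\operatorname{div}(A∇\,\cdot\,),\qquad A=(DX_t)^{-1}(DX_t)^{-\top}.$$

To see this, apply Itô's product rule to $\int u\,(ψ\circ X_t^{-1})$ for smooth $ψ$. The noise terms cancel, and one changes variables using volume preservation.

On $Q_j$ we have $\|A-I\|_{C^{d+4}}\le Cη$. We take $η$ small enough that $\frac12I\le A\le2I$.

**Step 1: the marker is close to a sine wave.** The function $ζ=\tilde z-aφ$ solves

$$∂_tζ=\mathcal Lζ-λζ+g_0,\qquad g_0=a(\mathcal L-Δ)φ+λ(φ\circ X_t-φ),$$

and $\|g_0\|_{C^{d+3}}\le Cη$. At the start of the period, $ζ=0$ if $λ=0$, and $|ζ|\le2$ if $λ=1$.

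The $L^2$ energy estimate gives $\|ζ\|_2\le C(λe^{-T}+ηT)$ on $[jT-2,jT]$. The standard interior-in-time $H^{d+3}$ energy estimate and Sobolev embedding then give

$$\|ζ(t)\|_{C^2}\le C(λe^{-T}+ηT)\qquad(t\in I_j),$$

with $C=C(d)$.

Let $η_1>0$ be a small constant depending only on $d$, fixed in Step 2. Take $T=3$ if $λ=0$, and $T$ large if $λ=1$. Then take $η$ small. With $\tilde ξ=\tilde z/(2πa)$, we obtain on $I_j$

$$\|\tilde ξ-φ/(2π)\|_{C^2}+\|A-I\|_{C^1}\le η_1 .\tag{8.3}$$

The equation for $\tilde z$ also gives $|∂_t\tilde ξ|+|\mathcal L\tilde ξ|\le C(d)$ there.

**Step 2: a subsolution.** Evaluate $U_i,P_i,S,ρ$ at $(jT-t,\tilde ξ(t,x))$. By (8.3), $ρ\le2$ and

$$D:=A∇\tilde ξ\cdot∇\tilde ξ=1-4π^2\tilde ξ^2+O(η_1).$$

The chain rule and (8.2) give

$$\begin{aligned}(∂_t-κ_i\mathcal L)U_i&=P_i+κ_i(1-D)∂_ξ^2U_i+(∂_t\tilde ξ-κ_i\mathcal L\tilde ξ)\,∂_ξU_i\\&\le P_i+C(η_1+ρ^{1/2})ρ^{-β-1}.\end{aligned}$$

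Fix $η_1<1/10$ with $Cη_1\le1/4$. The error term is then at most $\frac12ρ^{-β-1}+C_1$, with $C_1=C_1(d)$. By (8.1), the functions $V_i=U_i+C_1(jT-t)$ satisfy

$$(∂_t-κ_1\mathcal L)V_1\le S,\qquad(∂_t-κ_2\mathcal L)V_2\le-S.\tag{8.4}$$

At time $jT-1$ we have $V_i\le27+C_1$.

**Step 3: the solution starts above the subsolution.** On $[jT-3,jT-1)$ the reaction is the linear exchange. The means satisfy

$$m_1+m_2=2M_0,\qquad (m_1-m_2)'=-2(m_1-m_2).$$

Both are nonnegative, so $m_i(jT-2)\ge M_0/2$.

On the same interval, $(∂_t-κ_i\mathcal L)\tilde n_i\ge-\tilde n_i$. By Aronson's lower bound [Ar], the fundamental solution of $∂_t-κ_i\mathcal L$ on the torus, over one unit of time, is at least a constant $c(d)>0$. Thus $\tilde n_i(jT-1)\ge c'(d)M_0$.

Choose $M_0$ so that $c'(d)M_0\ge27+C_1$.

**Step 4: comparison.** Put $E_i=(V_i-\tilde n_i)_+$. Since $ρ^βV_i\ge1$,

$$1-χ(ρ^β\tilde n_i)\le2(1-ρ^β\tilde n_i)_+\le2ρ^βE_i .$$

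By (8.4) and (8.2),

$$(∂_t-κ_i\mathcal L)(V_i-\tilde n_i)\le2|S|ρ^β(E_1+E_2)\le\frac{C}{jT-t}(E_1+E_2).$$

Test with $E_i$, sum over $i$, and apply Gronwall's lemma on compact subintervals of $I_j$. By Step 3, $E_1=E_2=0$ throughout $I_j$.

By (8.3), $\tilde ξ(t,\cdot)$ has a zero. Therefore

$$\|n_i(t)\|_\infty\ge(jT-t)^{-β}\qquad(t\in I_j).$$

This contradicts $τ>jT$ and proves the claim.

### 8.4 Conclusion

By Brownian scaling and Lemma 7.1,

$$p:=\mathbb P(Q_j)\ge e^{-C(1+ν)} .$$

For $λ=0$, the claim gives $\mathbb P(τ\le T)\ge p$.

For $λ=1$, the events $Q_j$ are independent, so $\mathbb P(τ>jT)\le(1-p)^j$. Hence $\mathbb Eτ\le T/p$. This proves Theorem 2. ∎
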